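# A short proof of the lower bounds for wave kernels on ax+b groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akylzhanov, Kuznetsova, Ruzhansky and Zhang proved that the kernels $k_t$ of spectrally localized wave propagators on the $ax+b$ groups satisfy $\|k_t\|_1\ge ct$ and $\|k_t\|_\infty\ge c$ for large $t$. We derive both bounds from two classical properties of the heat kernel, a computation in polar coordinates, and the Riemann–Lebesgue lemma. No formula for $k_t$ is used, and the spectral cutoff needs neither smoothness nor decay. The same proof works on all Damek–Ricci spaces.

## 1. The theorem

Let $n\ge1$, and let $G=\mathbb R\times\mathbb R^n$ have the product $(x,y)(x',y')=(x+x',\,y+e^xy')$. Norms $\|\cdot\|_p$ on $G$ refer to the right Haar measure $dx\,dy$. The distinguished Laplacian
$$L=-\partial_x^2-e^{2x}\Delta_y$$
is nonnegative and self-adjoint on $L^2(G)$.

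For a bounded Borel function $F$ on $[0,\infty)$, let $k_F$ be the convolution kernel of $F(\sqrt L)$. It is the distribution such that $F(\sqrt L)g=g*k_F$ for $g\in C_c^\infty(G)$, where
$$(g*k)(x,y)=\int_G g(x',y')\,k\big(x-x',\,e^{-x'}(y-y')\big)\,e^{-nx'}dx'dy'.$$
We put $\|k_F\|_p=\infty$ if $k_F\notin L^p$. Directly from this formula,
$$\|g*k\|_1\le\|g\|_1\|k\|_1,\qquad \|g*k\|_\infty\le\|e^{-nx}g\|_1\|k\|_\infty. \tag{1}$$

**Theorem.** *Let $\psi:[0,\infty)\to\mathbb C$ be a bounded Borel function that is not zero almost everywhere. Let $m_t(s)$ be one of*
$$e^{its},\qquad \cos(ts),\qquad \frac{\sin(ts)}{s},$$
*and let $k_t$ be the convolution kernel of $\psi(\sqrt L)\,m_t(\sqrt L)$. There is $c=c(n,\psi)>0$ such that, for all sufficiently large $t$,*
$$\|k_t\|_1\ge ct\qquad\text{and}\qquad\|k_t\|_\infty\ge c .$$

### Previous results

Müller and Thiele [MT] proved the upper bounds $\|k_t\|_1=O(t)$ and $\|k_t\|_\infty=O(1)$ for wave propagators with suitable smooth cutoffs. So neither rate in the Theorem can be improved. We do not use or reprove these upper bounds.

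The lower bounds are the main result of Akylzhanov, Kuznetsova, Ruzhansky and Zhang [AKRZ, Theorems 5.6 and 5.7]. They assume in addition that $\psi$ is twice differentiable and that $s^k\psi^{(j)}(s)$ is bounded for $0\le j\le2$ and $0\le k\le n/2+3$. Their proof starts from the explicit kernel formula of [MT], which is an inverse Abel transform. It expands the iterated derivatives in that formula, isolates a main term through three error estimates, and shows by analyticity that the main term is nonzero.

Parts of the result have other proofs.

- For $n=2$, Hebisch's transference to $\mathbb R^3$ [H] gives the $L^1$ asymptotics. As he observed (see [AKRZ, §5]), integrating out variables then gives the $L^1$ lower bound for $n\ge2$. This covers neither $n=1$ nor uniform norms in general dimension.
- Kuznetsova and Song [KS] proved the uniform lower bound for $e^{its}\psi(s)$ on all noncompact symmetric spaces of rank one, under a decay condition on $\psi$. Their approach uses spherical Fourier inversion and Harish-Chandra's asymptotics of spherical functions.
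- Wang and Yan [WY] used finite propagation speed to prove linear growth for the sine propagator with $\psi(s)=(1+s^2)^{-\alpha/2}$.

### What is new

The main contribution is the proof in §§2–4. It treats both norms, all three propagators and all dimensions together. It uses no kernel formula, spherical functions or Plancherel density. It also removes the smoothness and decay hypotheses of [AKRZ]. Section 5 extends the Theorem to Damek–Ricci spaces, where [AKRZ] left the question of sharpness open.

The idea is to use the Abel transform without inverting it. Integrating out $y$ turns a wave on $G$ into a wave on the line, which does not disperse. The uniform norm of the kernel just fails to control this integral, because of a logarithmic divergence. In the *difference* of two such integrals the divergence cancels.

The Abel transform is classical (see [K]), and approximation by heat kernels is a standard device (see, for example, [MP]). Looking for a nonzero Fourier transform at the wave front is the strategy of [AKRZ].

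Below, $C$ denotes positive constants that depend only on $G$.

## 2. The heat kernel and polar coordinates

Put
$$N=1+e^{2x}+|y|^2,\qquad \rho=\log N-x .$$
With the metric $dx^2+e^{-2x}|dy|^2$, the group $G$ is real hyperbolic space. The distance $R$ to the identity satisfies $2\cosh R=e^\rho$.

Let $h_\tau$ be the convolution kernel of $e^{-\tau L}$. It is smooth, positive and square integrable, and $e^{-\tau L}h_1=h_{1+\tau}$. Beyond this, we need only two classical facts about $L$ (see [CGHM] and [ADY, §5]):

**(H1)** $e^{nx/2}h_\tau(x,y)$ is a function of $\rho$ alone.

**(H2)** $\displaystyle\int_{\mathbb R^n}h_\tau(x,y)\,dy=\frac{e^{-x^2/4\tau}}{\sqrt{4\pi\tau}}=\frac1\pi\int_0^\infty e^{-\tau s^2}\cos(sx)\,ds$.

Here are the reasons. For (H1), we have $e^{nx/2}Le^{-nx/2}=-\Delta_{\mathbb H}-n^2/4$, where $\Delta_{\mathbb H}$ is the Laplace–Beltrami operator, and the heat kernel of $\Delta_{\mathbb H}$ is radial. For (H2), $h_\tau\,dx\,dy$ is the law at time $\tau$ of the diffusion generated by $\partial_x^2+e^{2x}\Delta_y$ and started at the identity. Its $x$-coordinate is the Brownian motion generated by $\partial_x^2$.

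Say that a function $u$ on $G$ has *profile* $w$ if $w$ is a Borel function of one variable and
$$u=N^{-n/2}\,w(\rho)\quad\text{a.e.}$$
Since $N=e^{x+\rho}$, (H1) says that $h_\tau$ has a positive profile. Put
$$b(x)=\rho(x,0)=\log(2\cosh x),\qquad j(v)=\tfrac12|S^{n-1}|\,(1-e^{-v})^{n/2-1}\quad(v>0),$$
where $|S^0|=2$, and put $j(v)=0$ for $v\le0$.

**Lemma.** *If $u$ has profile $w$, then*
$$\int_{\mathbb R^n}|u(x,y)|\,dy=\int_0^\infty|w(b(x)+v)|\,j(v)\,dv\quad\text{for a.e. }x, \tag{2}$$
$$T\,\|w\|_{L^1(T+2,\infty)}\le C\|u\|_1\quad\text{for all }T>0, \tag{3}$$
$$\|w\|_{L^p(2,\infty)}\le C\|u\|_p\quad\text{for }p=2,\infty. \tag{4}$$

*Proof.* Fix $x$ and use $v=\rho-b(x)$ as the radial variable in $\mathbb R^n$. Then
$$N=(1+e^{2x})e^v,\qquad |y|^2=N(1-e^{-v}),\qquad d(|y|^2)=N\,dv.$$
In polar coordinates, $N^{-n/2}dy$ becomes $\frac12|S^{n-1}|N^{-n/2}|y|^{n-2}d(|y|^2)=j(v)\,dv$. This proves (2).

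The function $j$ has a positive lower bound on $[1,\infty)$, and $b(x)\le|x|+1$. So for $|x|\le T$, the right side of (2) is at least $C^{-1}\|w\|_{L^1(T+2,\infty)}$. Integrating over $|x|\le T$ gives (3).

For (4), fix $y$ with $|y|<1$ and let $x$ run over $(-\infty,0)$. There $N\le3$ and $\partial_x\rho=2e^{2x}/N-1\in(-1,0)$, and $\rho$ decreases from $+\infty$ to a value below $2$. Hence, for almost every such $y$,
$$\|w\|_{L^p(2,\infty)}\le 3^{n/2}\,\|u(\cdot,y)\|_{L^p(-\infty,0)} .$$
Take the $L^p$ norm over $|y|<1$. ∎

## 3. Reduction to the line

For $r\ge2$ let $X(r)=\operatorname{arcosh}(e^r/2)$. Then $b(X(r))=r$, and $X(r)-r\to0$ as $r\to\infty$. For a bounded Borel function $F$, define the continuous functions
$$f_F(x)=\frac1\pi\int_0^\infty F(s)\,e^{-s^2}\cos(sx)\,ds,\qquad D_F(r)=f_F(X(r))-f_F(X(r+2)).$$

**Proposition.** *For every bounded Borel function $F$ and every $T>0$,*
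$$\sup_{r>2}|D_F(r)|\le C\|k_F\|_\infty,\qquad T\int_{T+2}^\infty|D_F(r)|\,dr\le C\|k_F\|_1 .$$

*Proof.* Put $J(v)=j(v)-j(v-2)$. The function $j$ is integrable near $0$ and equals a constant plus $O(e^{-v})$ at infinity. Therefore $J\in L^1(0,\infty)$.

We claim that $u_F=F(\sqrt L)h_1$ has a profile $w$ such that
$$D_F(r)=\int_0^\infty w(r+v)\,J(v)\,dv\quad\text{for a.e. }r>2. \tag{5}$$

*Gaussians.* Let $F(s)=e^{-\tau s^2}$ with $\tau>0$. Then $u_F=h_{1+\tau}$, which has a positive profile $w$. By (H2) and (2), for a.e. $r>2$,
$$f_F(X(r))=\int_0^\infty w(r+v)\,j(v)\,dv .$$
Subtracting the same identity at $r+2$ gives (5). By linearity, the claim holds on the span of these Gaussians.

*General $F$.* Let $\mu$ be the spectral measure of $\sqrt L$ at the vector $h_1$. It is finite, and $\|u_F\|_2^2=\int|F|^2d\mu$. By the Stone–Weierstrass theorem, the span of the Gaussians is dense in $C_0[0,\infty)$, and hence in $L^2(\mu+e^{-s^2}ds)$. Choose $F_i$ in this span converging to $F$ in the latter space, and let $w_i$ be the corresponding profiles. Then $u_{F_i}\to u_F$ in $L^2(G)$. By Cauchy–Schwarz, $D_{F_i}\to D_F$ uniformly.

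Pass to a subsequence along which $u_{F_i}\to u_F$ a.e. Then $u_F$ has the profile $w=\lim w_i$, defined as $0$ where the limit does not exist. By (4), $w_i\to w$ in $L^2(2,\infty)$. Since $J\in L^1$, the right sides of (5) also converge in $L^2(2,\infty)$. This proves the claim.

*The estimates.* By (5), for $a\ge2$ and $p=1,\infty$,
$$\|D_F\|_{L^p(a,\infty)}\le\|J\|_{L^1}\|w\|_{L^p(a,\infty)}.$$
With (3) and (4), this gives both inequalities with $u_F$ in place of $k_F$.

Finally, (H2) gives $\|h_1\|_1=1$ and $\|e^{-nx}h_1\|_1=e^{n^2}$. Apply (1) to $g=\chi h_1$, with smooth compactly supported cutoffs $0\le\chi\uparrow1$. Since $g*k_F\to u_F$ in $L^2$, and so a.e. along a subsequence, we obtain
$$\|u_F\|_1\le\|k_F\|_1,\qquad\|u_F\|_\infty\le e^{n^2}\|k_F\|_\infty .\qquad ∎$$

## 4. Proof of the Theorem

Take $F=\psi m_t$, and write $f_t$ and $D_t$ for $f_F$ and $D_F$. Since $|s\,m_t(s)|\le1+s$, the derivative of $f_t$ is bounded uniformly in $t$. Fix $\xi\in\mathbb R$ and let $t\to\infty$. Because $X(r)-r\to0$,
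$$
\begin{aligned}
D_t(t+\xi-1)&=f_t(t+\xi-1)-f_t(t+\xi+1)+o(1)\\
&=\frac2\pi\int_0^\infty\varphi(s)\,m_t(s)\sin\big(s(t+\xi)\big)\,ds+o(1),
\end{aligned}
$$
where $\varphi(s)=\psi(s)e^{-s^2}\sin s$.

Write $\varphi(s)m_t(s)=A(s)e^{its}+B(s)e^{-its}$. In the three cases, $(A,B)$ is respectively
$$(\varphi,0),\qquad\Big(\frac\varphi2,\frac\varphi2\Big),\qquad\Big(\frac{\varphi}{2is},-\frac{\varphi}{2is}\Big).$$
In each case $A,B\in L^1(0,\infty)$, and $A$ is not zero almost everywhere.

Expand $\sin(s(t+\xi))$ into exponentials. The two terms containing $e^{\pm2its}$ tend to zero by the Riemann–Lebesgue lemma. Thus
$$\lim_{t\to\infty}D_t(t+\xi-1)=\Phi(\xi):=\frac1{\pi i}\int_0^\infty\big(B(s)e^{is\xi}-A(s)e^{-is\xi}\big)\,ds .$$
Up to a constant factor, $\Phi$ is the Fourier transform of the nonzero integrable function equal to $-A(s)$ for $s>0$ and to $B(-s)$ for $s<0$. So $\Phi$ is continuous and not identically zero.

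The first inequality of the Proposition now gives
$$C\liminf_{t\to\infty}\|k_t\|_\infty\ \ge\ \sup_\xi|\Phi(\xi)|\ >\ 0 .$$
The second, with $T=t/2$, together with Fatou's lemma gives
$$2C\liminf_{t\to\infty}\frac{\|k_t\|_1}{t}\ \ge\ \liminf_{t\to\infty}\int_{3-t/2}^\infty|D_t(t+\xi-1)|\,d\xi\ \ge\ \int_{\mathbb R}|\Phi(\xi)|\,d\xi\ >\ 0 .$$
This proves the Theorem. ∎

## 5. Complement: Damek–Ricci spaces

Müller and Vallarino [MV] extended the upper bounds of [MT] to Damek–Ricci spaces. Our proof extends as well, and only the Lemma needs a new computation.

We use the coordinates $(V,Z,a)$ of [ADY], with $a=e^x$ and $y=(V,Z)\in\mathbb R^m\times\mathbb R^\ell$, where $m\ge2$ and $\ell\ge1$. Put $Q=m/2+\ell$. We need the following standard facts [ADY, MV].

- The right Haar measure is $dx\,dy$, and the left Haar measure is $e^{-Qx}dx\,dy$.
- The distinguished Laplacian is $L=-\partial_x^2-\sum_iY_i^2$, where $\partial_x$ and the $Y_i$ form a left-invariant orthonormal frame. The $Y_i$ differentiate only in $y$.
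- We have $e^{Qx/2}Le^{-Qx/2}=-\Delta-Q^2/4$, and the Laplace–Beltrami operator $\Delta$ has a radial heat kernel.
- By [ADY, (2.18)], the distance $R$ to the identity satisfies $4\cosh^2(R/2)=e^{-x}N$, where now
$$N=P^2+|Z|^2,\qquad P=1+e^x+|V|^2/4 .$$

**Corollary.** *The Theorem holds for the distinguished Laplacian on every Damek–Ricci space.*

*Proof.* Replace $n$ by $Q$ and keep the definition $\rho=\log N-x$. Then (1), (H1) and (H2) hold for the same reasons as before. Now $b(x)=\log(2+2\cosh x)$ and $X(r)=\operatorname{arcosh}(e^r/2-1)$. We still have $b(X(r))=r$ and $X(r)-r\to0$. It remains to prove the Lemma with a function $j$ for which $J\in L^1$.

Fix $x$, and substitute $N=(1+e^x)^2e^v$, $P=\sqrt N\cos\theta$ and $|Z|=\sqrt N\sin\theta$. Then
$$\rho=b(x)+v,\qquad |V|^2/4=\sqrt N\,(\cos\theta-e^{-v/2}),\qquad dP\,d|Z|=\tfrac12N\,dv\,d\theta .$$
Polar coordinates in $V$ and $Z$ give (2) with
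$$j(v)=C\int_0^{\arccos(e^{-v/2})}(\cos\theta-e^{-v/2})^{m/2-1}\sin^{\ell-1}\theta\,d\theta .$$
This function is positive, nondecreasing and bounded on $(0,\infty)$. Hence $J\ge0$ and $\int_0^MJ=\int_{M-2}^Mj\le2\sup j$, so $J\in L^1$.

Inequality (3) follows as before, because $b(x)\le|x|+\log4$ and $j(2-\log4)>0$. For (4), use the region $x<0$, $|V|<1$, $|Z|<1$. There $N<7<e^2$ and $P>2e^x$. Thus $\partial_x\rho=2e^xP/N-1\in(-1,0)$, and $\rho$ again decreases from $+\infty$ to a value below $2$. Sections 3 and 4 now apply. ∎

## References

[ADY] J.-Ph. Anker, E. Damek, C. Yacoub, *Spherical analysis on harmonic AN groups*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **23** (1996), 643–679.

[AKRZ] R. Akylzhanov, Yu. Kuznetsova, M. Ruzhansky, H. Zhang, *Norms of certain functions of a distinguished Laplacian on the ax+b groups*, Math. Z. **302** (2022), 2327–2352; arXiv:2101.00584.

[CGHM] M. Cowling, S. Giulini, A. Hulanicki, G. Mauceri, *Spectral multipliers for a distinguished Laplacian on certain groups of exponential growth*, Studia Math. **111** (1994), 103–121.

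[H] W. Hebisch, *The subalgebra of $L^1(AN)$ generated by the Laplacian*, Proc. Amer. Math. Soc. **117** (1993), 547–549.

[K] T. H. Koornwinder, *Jacobi functions and analysis on noncompact semisimple Lie groups*, in: Special Functions: Group Theoretical Aspects and Applications, Reidel, 1984, 1–85.

[KS] Yu. Kuznetsova, Z. Song, *Pointwise and uniform bounds for functions of the Laplacian on non-compact symmetric spaces*, arXiv:2409.02688.

[MP] A. Martini, P. Plewa, *A sharp multiplier theorem for solvable extensions of Heisenberg and related groups*, Ann. Mat. Pura Appl. **203** (2024), 1361–1408.

[MT] D. Müller, C. Thiele, *Wave equation and multiplier estimates on ax+b groups*, Studia Math. **179** (2007), 117–148.

[MV] D. Müller, M. Vallarino, *Wave equation and multiplier estimates on Damek–Ricci spaces*, J. Fourier Anal. Appl. **16** (2010), 204–232.

[WY] Y. Wang, L. Yan, *Sharp $L^p$-estimates for wave equation on ax+b groups*, arXiv:2506.17531.
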